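\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dk}{d_{\scriptscriptstyle K}}
\newcommand{\osc}{\underline{\delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the variance inequality\\ and two of its applications\\ for random fields in lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Chazottes, Collet and Redig on random fields in $S^{\Zd}$ with a concentration property: the speed of convergence of the empirical measure in Kantorovich distance, and the almost-sure central limit theorem in that distance. Both follow from the variance inequality, applied to one test function at a time. For the first, an average over signs replaces the metric entropy of Lipschitz functions, and gives a finite-volume bound which is optimal up to a constant when $d\geq2$. For the second, nonnegative test functions let monotonicity replace most of the estimates, and two hypotheses can be dropped.

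\smallskip
\noindent{\footnotesize{\bf Keywords and phrases:} variance inequality, Gaussian concentration bound, Gibbs measure, empirical measure, Kantorovich distance, almost-sure central limit theorem.}
\end{abstract}

\tableofcontents

\section{Introduction}

A function of many weakly dependent variables fluctuates little if no single variable has much influence on it. The most modest form of this principle concerns the variance. If the spins $\omega_x$ are independent, and changing $\omega_x$ moves $F$ by at most $\delta_x(F)$, then the Efron--Stein inequality \cite{blm} gives
\[
\Var(F)\leq \frac14\sum_x\delta_x(F)^2 .
\]
With another constant, this remains true for Gibbs measures under Dobrushin's condition \cite{Kul} and for the plus phase of the Ising model at low temperature \cite{CCKR}. In the first case one even has a Gaussian concentration bound, and in the second, bounds on all moments.

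Chazottes, Collet and Redig \cite{CCR} drew a number of consequences from these bounds. They do not single out one main theorem, but two of their results need a long argument, and we treat both. One bounds the expected Kantorovich distance between a random field and its empirical measure \cite[Theorems 8.3 and 8.4]{CCR}. It is obtained by constructing and counting a net in the set of Lipschitz functions, and then using exponential or high moments. The other is an almost-sure central limit theorem in Kantorovich distance \cite[Theorem 13.1]{CCR}. Its proof bounds the expected distance by truncation and the Arzel\`a--Ascoli theorem, concentrates the distance along a subsequence, and fills the gaps by one more second-moment estimate.

The aim of this note is to show that all this can be avoided. For the empirical measure, we average the variance inequality over all $\pm1$-valued functions of a block. This controls the frequencies of all patterns on the block at the price of a single function. No net and no moment beyond the second is used, so the Gaussian and the moment cases become one theorem. For the almost-sure central limit theorem, we test against the functions $(v-t)_+$ and $(|v|-t)_+$. They are nonnegative, so the gaps in the subsequence are filled by monotonicity, and they control the Kantorovich distance through linear interpolation. The proofs use nothing from \cite{CCR}. The rates printed there have to be read in base $2$; Remark \ref{rem:compare} explains why.

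Let us say where the ingredients come from. Bounding a Kantorovich distance along nested partitions goes back to Dudley \cite{dudley}; see \cite{BLG,FG} and, for the form closest to ours, Kloeckner \cite[Section 2]{Klo}. For independent samples one then uses that the variance of a cell frequency is proportional to the mass of the cell, which the variance inequality does not provide. For Markov chains, Kloeckner turns to Fourier series instead. Averaging over signs is a standard identity, but we have not seen it used for this problem, which is described as difficult in \cite{CMU}.

The almost-sure central limit theorem is due to Brosamler \cite{Bro} and Schatte \cite{Sch}. The scheme of one Lipschitz test function and a sparse subsequence is that of Lacey and Philipp \cite{LP}. Aimino and Rousseau \cite{AR} combine it with concentration inequalities to get weak convergence, using bounded test functions. Convergence in Kantorovich distance was derived from a variance inequality by Chazottes, Collet and Schmitt \cite{CCS}, whose result is the precursor of the one in \cite{CCR}. The use of positivity is borrowed from Etemadi's proof of the strong law \cite{Ete}. Our interpolation step is an elementary substitute for the usual characterization of Kantorovich convergence \cite[Theorem 6.9]{Vil}.

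Section \ref{sec:setting} fixes the notation, and Section \ref{sec:conc} contains the concentration bounds and the one lemma we need. The two applications, which are independent of each other, are in Sections \ref{sec:emp} and \ref{sec:asclt}.

\section{Setting}\label{sec:setting}

\subsection{Configurations and shifts}

Let $S$ be a finite set with $|S|\geq2$, let $d\geq1$, and put $\Omega=S^{\Zd}$. The shifts are given by $(T_x\omega)_y=\omega_{y-x}$. The space $\Omega$ is compact for the distance
\[
\dist(\omega,\omega')=2^{-k},\qquad k=\min\{\|x\|_\infty:\omega_x\neq\omega'_x\}.
\]
For $k\geq0$ let $C_k=\{-k,\dots,k\}^d$ and $\Omega_k=S^{C_k}$. A pattern $a\in\Omega_k$ defines the cylinder $[a]=\{\omega:\omega_{C_k}=a\}$, which has diameter $2^{-k-1}$.

\subsection{Functions and measures}

For $F:\Omega\to\R$, let $\delta_x(F)$ be the supremum of $|F(\omega)-F(\omega')|$ over pairs of configurations which agree outside $x$. Put $\|\osc(F)\|_p=(\sum_x\delta_x(F)^p)^{1/p}$, and let $\Delta_p(\Omega)$ be the set of continuous $F$ for which this is finite.

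For probability measures on $\Omega$, or on $\R$ with a finite first moment, the Kantorovich distance is
\[
\dk(\lambda,\lambda')=\sup\Big\{\int G\dd\lambda-\int G\dd\lambda' :\ G\text{ is $1$-Lipschitz}\Big\}.
\]

\section{Concentration bounds: definitions and a consequence}\label{sec:conc}

\subsection{Definitions and examples}

\begin{definition}
A probability measure $\nu$ on $\Omega$ satisfies the variance inequality $\mathrm{MCB}(2,K)$ if
\begin{equation}\label{eq:var}
\Var_\nu(F)\leq K\,\|\osc(F)\|_2^2\qquad\text{for all }F\in\Delta_2(\Omega).
\end{equation}
It satisfies the Gaussian concentration bound $\mathrm{GCB}(D)$ if, for the same functions, $\E_\nu[e^{F-\E_\nu[F]}]\leq e^{D\|\osc(F)\|_2^2}$.
\end{definition}

Replacing $F$ by $\lambda F$ and expanding to second order at $\lambda=0$ shows that $\mathrm{GCB}(D)$ implies $\mathrm{MCB}(2,2D)$. It is enough to check either bound on functions of finitely many spins. Indeed, freezing the spins outside $C_n$ increases no $\delta_x(F)$, and approximates a continuous $F$ uniformly.

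Our theorems take \eqref{eq:var} as a hypothesis. It holds for the following shift-invariant measures, which serve only as examples.
\begin{itemize}
\item[]\textbf{(Dobrushin)} Take a shift-invariant, uniformly summable potential. Let $c_x$ be the largest total variation distance between the conditional laws of $\omega_0$ under two boundary conditions which differ only at $x$. If $\sum_xc_x<1$, the unique Gibbs measure satisfies $\mathrm{GCB}(D)$ for some $D$ \cite{Kul}.
\item[]\textbf{(Ising)} For $d\geq2$ and $\beta$ large enough, the plus phase $\mu^+_\beta$ of the nearest-neighbor Ising ferromagnet in zero field satisfies $\mathrm{MCB}(2,K)$ for some $K$ \cite{CCKR}.
\end{itemize}

\subsection{Functions dominated by a weighted sum}

The following computation is an instance of Young's inequality, which plays the same role in \cite{CCR}.

\begin{lemma}\label{lem:var}
Let $\nu$ satisfy $\mathrm{MCB}(2,K)$, let $f\in\Delta_1(\Omega)$, and let $u:\Zd\to[0,\infty)$ have finite support. If
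\[
|F(\omega)-F(\omega')|\leq\sum_xu_x\,|f(T_x\omega)-f(T_x\omega')|\qquad\text{for all }\omega,\omega',
\]
then $\Var_\nu(F)\leq K\,\|\osc(f)\|_1^2\,\|u\|_2^2$.
\end{lemma}

\begin{proof}
The function $F$ is continuous and $\delta_z(F)\leq\sum_xu_x\delta_{z+x}(f)$. By the Cauchy--Schwarz inequality, $\delta_z(F)^2\leq\|\osc(f)\|_1\sum_xu_x^2\,\delta_{z+x}(f)$. Sum over $z$ and apply \eqref{eq:var}.
\end{proof}

\section{Application 1: Speed of convergence of the empirical measure}\label{sec:emp}

\subsection{A finite-volume bound}

For a nonempty finite set $\Lambda\subset\Zd$ of any shape, define
\[
\mathcal E_\Lambda(\omega)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\delta_{T_x\omega},
\qquad
\ell=\Big(\frac{\log|\Lambda|}{\log|S|}\Big)^{1/d}.
\]
Thus $|\Lambda|=|S|^{\ell^d}$: a block of side $\ell$ carries as many patterns as $\Lambda$ has sites.

\begin{theorem}\label{thm:emp}
Let $\nu$ be a shift-invariant probability measure satisfying $\mathrm{MCB}(2,K)$. Then, for every $\Lambda$,
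\[
\E_\nu\big[\dk(\mathcal E_\Lambda,\nu)\big]\leq
\begin{cases}
\big(2+\ell^2\sqrt K\,\big)\,2^{-\ell/2}&\text{if }d=1,\\[2pt]
\big(2+b_d\sqrt K\,\big)\,2^{-\ell/2}&\text{if }d\geq2,
\end{cases}
\]
where $b_d=2\sum_{k\geq0}2^{-k}(2k+1)^d$.
\end{theorem}

\begin{proof}
For a pattern $a$, put $X_a=\mathcal E_\Lambda([a])-\nu([a])$.

\emph{First step: reduction to cylinders.} Let $G$ be $1$-Lipschitz. For $k\geq0$ let $G_k(\omega)$ be the minimum of $G$ on $[\omega_{C_k}]$, and let $G_{-1}=\min G$. Then $G_k$ increases with $k$, and $0\leq G-G_k\leq2^{-k-1}$. Hence $G_k-G_{k-1}$ is a function of $\omega_{C_k}$ with values in $[0,2^{-k}]$. Integrating
\[
G=G_{-1}+\sum_{k=0}^n(G_k-G_{k-1})+(G-G_n)
\]
against $\mathcal E_\Lambda-\nu$ gives, for every $n\geq-1$,
\begin{equation}\label{eq:tree}
\dk(\mathcal E_\Lambda,\nu)\leq2^{-n-1}+\sum_{k=0}^n2^{-k}\sum_{a\in\Omega_k}|X_a| .
\end{equation}

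\emph{Second step: averaging over signs.} Given $\epsilon:\Omega_k\to\{-1,1\}$, the function $f(\omega)=\epsilon(\omega_{C_k})$ has $\|\osc(f)\|_1\leq2|C_k|$, and
\[
\sum_{a\in\Omega_k}\epsilon(a)X_a=\frac1{|\Lambda|}\sum_{x\in\Lambda}f\circ T_x-\E_\nu[f].
\]
This variable is centered by shift invariance. By Lemma \ref{lem:var} with $u=\un_\Lambda/|\Lambda|$, its second moment is at most $4K|C_k|^2/|\Lambda|$. Average this bound over all $\epsilon$. The cross terms cancel, leaving
\[
\sum_{a\in\Omega_k}\E_\nu[X_a^2]\leq\frac{4K|C_k|^2}{|\Lambda|}.
\]
Since $|\Omega_k|=|S|^{|C_k|}$, the Cauchy--Schwarz inequality and \eqref{eq:tree} yield
\begin{equation}\label{eq:sum}
\E_\nu\big[\dk(\mathcal E_\Lambda,\nu)\big]\leq2^{-n-1}+2\sqrt K\sum_{k=0}^n2^{-k}\,|C_k|\,|S|^{(|C_k|-\ell^d)/2}.
\end{equation}

\emph{Third step: choice of $n$.} Take $n=\lfloor\ell/2\rfloor-1$. Then $2^{-n-1}\leq2\cdot2^{-\ell/2}$, and $1\leq 2k+1\leq\ell-1$ for each $k$ in the sum. The exponents of $|S|$ are therefore negative, and we may replace $|S|$ by $2$. If $d\geq2$, then $|C_k|\leq(\ell-1)^d\leq\ell^d-\ell$, so the sum in \eqref{eq:sum} is at most $\frac12b_d\,2^{-\ell/2}$. If $d=1$, it is at most
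\[
\sum_{k=0}^n(2k+1)\,2^{(1-\ell)/2}=\sqrt2\,(n+1)^2\,2^{-\ell/2}\leq\tfrac12\ell^2\,2^{-\ell/2}.\qedhere
\]
\end{proof}

In particular, the same rate holds in the Dobrushin regime and for the low-temperature Ising model.

\subsection{Optimality and comparison with the earlier bounds}

The usual counting argument shows that the rate cannot be improved, even under a Gaussian concentration bound.

\begin{proposition}\label{prop:lower}
Let $\nu$ be the uniform product measure on $\Omega$, which satisfies $\mathrm{GCB}(1/8)$ by the bounded differences inequality \cite{blm}. Then $\dk(\mathcal E_\Lambda(\omega),\nu)\geq\frac14\,2^{-\ell/2}$ for all $\Lambda$ and all $\omega$.
\end{proposition}

\begin{proof}
Let $m=\lceil\ell/2\rceil$. Then $|C_m|\geq\ell^d+1$, so $|\Omega_m|\geq2|\Lambda|$. Hence at least half of the cylinders $[a]$, $a\in\Omega_m$, miss the support of $\mathcal E_\Lambda(\omega)$. The distance to this support is a $1$-Lipschitz function which vanishes on it and is at least $2^{-m}$ on those cylinders. Thus $\dk(\mathcal E_\Lambda(\omega),\nu)\geq2^{-m-1}$.
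\end{proof}

\begin{remark}\label{rem:compare}
Under $\mathrm{GCB}(D)$, Theorem 8.3 of \cite{CCR} gives the rates
\[
|\Lambda|^{-\frac1{2(1+\log|S|)}}\quad(d=1),\qquad\exp(-\ell/2)\quad(d\geq2),
\]
meant as upper bounds up to a factor $1+o(1)$ in the exponent. Theorem 8.4 there assumes bounds on all even moments, and gives the same rates with $\log|S|$ multiplied by a constant $2\kappa\geq1$.

Two conventions are implicit in those statements. First, $\nu$ must be shift invariant. Otherwise a product measure with one exceptional marginal is a counterexample. Second, $\exp$ and $\log$ must be taken in base $2$, as in the derivation, which identifies $n$ with $\log(1/\epsilon)$ when $\epsilon\approx2^{-n}$. In base $e$, the bound for $d\geq2$ would be false by Proposition \ref{prop:lower}.

So read, both theorems follow from Theorem \ref{thm:emp}. For $d=1$ the exponent is improved, since $2^{-\ell/2}=|\Lambda|^{-1/(2\log_2|S|)}$.
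\end{remark}

\section{Application 2: Almost-sure central limit theorem}\label{sec:asclt}

\subsection{Definitions}

Let $\nu$ be shift invariant, and let $f$ be continuous with $\E_\nu[f]=0$. Put
\[
Z_n=\frac1{|C_n|^{1/2}}\sum_{x\in C_n}f\circ T_x,\qquad
L_N=\sum_{n=1}^N\frac1n,\qquad
\mathcal A_{N,\omega}=\frac1{L_N}\sum_{n=1}^N\frac1n\,\delta_{Z_n(\omega)}.
\]
We say that $(f,\nu)$ satisfies the central limit theorem if $Z_n$ converges in law to a centered Gaussian measure $\gamma$. We allow $\gamma=\delta_0$.

\subsection{The abstract theorem and two examples}

\begin{theorem}\label{thm:asclt}
Let $\nu$ be a shift-invariant probability measure satisfying $\mathrm{MCB}(2,K)$, and let $f\in\Delta_1(\Omega)$ with $\E_\nu[f]=0$. If $(f,\nu)$ satisfies the central limit theorem with limit $\gamma$, then
\[
\lim_{N\to\infty}\dk(\mathcal A_{N,\omega},\gamma)=0\qquad\text{for $\nu$-almost every }\omega .
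\]
\end{theorem}

This is Theorem 13.1 of \cite{CCR} without two of its hypotheses, namely that the limiting variance is positive and that correlations are summable.

\begin{corollary}
The conclusion of Theorem \ref{thm:asclt} holds in the following cases.
\begin{itemize}
\item[\textup{(a)}] The measure $\nu$ is as in \textup{(Dobrushin)}, with $\sum_x\|x\|_\infty^{d+\eta}c_x<\infty$ for some $\eta>0$, and $f$ is continuous and centered, with $\sum_x\|x\|_\infty^d\,\delta_x(f)<\infty$.
\item[\textup{(b)}] The measure $\nu$ is $\mu_\beta^+$ with $d\geq2$ and $\beta$ large enough, and $f(\omega)=\omega_0-\E_\nu[\omega_0]$.
\end{itemize}
\end{corollary}

\begin{proof}
As in \cite{CCR}, the central limit theorem is supplied by \cite[Theorem 4.1]{kunsch} in case (a) and by \cite{ML} in case (b).
\end{proof}

\subsection{Proof of the abstract theorem}

Put $V=K\|\osc(f)\|_1^2$ and $e_n=\un_{C_n}/|C_n|^{1/2}$. Lemma \ref{lem:var} with $u=e_n$ gives $\E_\nu[Z_n^2]\leq V$. So $(Z_n)$ is uniformly integrable, and
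\begin{equation}\label{eq:mean}
\E_\nu[\rho(Z_n)]\to\int\rho\dd\gamma\qquad\text{for every Lipschitz }\rho:\R\to\R .
\end{equation}

\emph{First step: one nonnegative test function.} Fix a $1$-Lipschitz function $\rho\geq0$ and let $F_N=\sum_{n=1}^N\rho(Z_n)/n$. Lemma \ref{lem:var} applies to $F_N$ with $u=\sum_{n=1}^Ne_n/n$. For $1\leq m\leq n$ we have $\langle e_m,e_n\rangle=(|C_m|/|C_n|)^{1/2}\leq2\sqrt{m/n}$. Therefore
\[
\Var_\nu(F_N)\leq4V\sum_{n=1}^Nn^{-3/2}\sum_{m=1}^nm^{-1/2}\leq8VL_N .
\]
Let $N_k=2^{k^2}$, so that $L_{N_k}\sim k^2\ln2$. The variances of $F_{N_k}/L_{N_k}$ are summable, and their means tend to $\int\rho\dd\gamma$ by \eqref{eq:mean}. Hence $F_{N_k}/L_{N_k}\to\int\rho\dd\gamma$ almost surely. Since $\rho\geq0$, for $N_k\leq N\leq N_{k+1}$ we have
\[
\frac{F_{N_k}}{L_{N_{k+1}}}\leq\frac{F_N}{L_N}\leq\frac{F_{N_{k+1}}}{L_{N_k}} .
\]
As $L_{N_{k+1}}/L_{N_k}\to1$, it follows that
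\begin{equation}\label{eq:one}
\int\rho\dd\mathcal A_{N,\omega}=\frac{F_N(\omega)}{L_N}\to\int\rho\dd\gamma\qquad\text{almost surely}.
\end{equation}

\emph{Second step: all test functions at once.} For almost every $\omega$, \eqref{eq:one} holds for all the functions $(v-t)_+$ and $(|v|-t)_+$ with $t$ rational. Fix such an $\omega$ and an integer $m\geq1$, and put $t_j=j/m$ for $|j|\leq m^2$.

Given any $1$-Lipschitz $\rho$, let $\tilde\rho$ be its piecewise linear interpolation at the points $t_j$, extended by constants outside $[-m,m]$. Then
\[
|\rho(v)-\tilde\rho(v)|\leq\frac1m+(|v|-m)_+,\qquad
\tilde\rho(v)=\rho(-m)+\sum_ja_j\,(v-t_j)_+,
\]
where $a_j\in[-2,2]$ is the change of slope at $t_j$. Consequently
\begin{align*}
\dk(\mathcal A_{N,\omega},\gamma)\leq{}&2\sum_j\Big|\int(v-t_j)_+\dd(\mathcal A_{N,\omega}-\gamma)\Big|\\
&+\frac2m+\int(|v|-m)_+\dd(\mathcal A_{N,\omega}+\gamma).
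\end{align*}
As $N\to\infty$, the right-hand side tends to $2/m+2\int(|v|-m)_+\dd\gamma$. Letting $m\to\infty$ completes the proof. \qed

\end{document}
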